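\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\ee}{$e^+e^-$\ }
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\zb}{\bar z}

\begin{document}

\begin{center}
{\Large\bf Scalar Leptoquark/Squark Exchange in $e^+e^-$ Annihilation to Hadrons:}\\[2mm]
{\Large\bf QCD Corrections for Arbitrary Masses}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bf ABSTRACT}
\end{center}
\begin{quotation}
The ${\cal O}(\alpha_s)$ gluon corrections to quark pair production through
$\gamma$, $Z$ and scalar leptoquark or squark exchange are calculated
analytically, for any ratio of the scalar mass $m$ to the \ee energy. We
obtain the quark angular distribution for any number of scalars. For a
single scalar the total hadronic cross section is given in closed form. The
coefficient of $C_F\alpha_s/2\pi$ in the interference term is $23/4$ for
heavy states and $5.03$ for $m=\sqrt s$, compared with $3/2$ in the Standard
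Model.
\end{quotation}

\section{Introduction}

Color-triplet scalars with Yukawa couplings to a lepton and a quark occur in
unified and composite models, and as squarks in supersymmetric theories with
broken $R$-parity \cite{BRW,review}. Even if they are too heavy to be
produced, their exchange in the $t$ or $u$ channel modifies the process
\begin{equation}
e^+e^-\to q\bar q\,(g).
\end{equation}
Following earlier work \cite{early}, Kalinowski, R\"uckl, Spiesberger and
Zerwas \cite{KRSZ} gave the Born cross sections for all leptoquark species
in closed form. Born formulae also underlie the LEP2 limits \cite{LEP}.
Higher orders have been estimated by multiplying the corrected Standard Model
cross section by a ratio of Born cross sections \cite{Zarnecki}. This
assigns the factor $1+\alpha_s/\pi$ to every term. However, the exchanged
particle carries color and can itself emit and absorb gluons. A proper
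treatment is desirable in view of FCC-ee, where hadronic cross section ratios
are projected to be measured to a few parts in $10^4$ \cite{FCC}.

QCD corrections are known for several related reactions, among them resonance
formation in $ep$ collisions \cite{ep} and pair production in hadron
collisions \cite{pair}. Two lines of work are closest to the present problem.
The first is Drell--Yan production with scalar exchange, which has been
evaluated at next-to-leading order with Monte Carlo programs
\cite{Alves,Haisch}; these contain the crossed form of the one-loop amplitude
needed here. The second is the one-loop matching of leptoquarks onto contact
interactions \cite{ACG}, which fixes the correction in the limit $m^2\gg s$.
To our knowledge the corrected \ee cross section has not been given away from
this limit.

In this paper the scalar results of Ref.~\cite{KRSZ} are carried to
${\cal O}(\alpha_s)$ with the exact mass dependence: (i) The angular
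distribution of the quark is derived for any number of interfering scalars.
(ii) The two functions which describe scalar exchange in the total cross
section are corrected in closed form. (iii) The corrected interference with
$\gamma/Z$ exchange is shown to contain neither $\log(m^2/s)$ nor a
rescattering phase, at any order in $s/m^2$, although both appear in the
angular distribution.

Quarks are taken massless and the Yukawa couplings chiral. Electroweak and
Yukawa loops are not included. Vector leptoquarks are not treated, since
their loop corrections depend on the underlying theory.

\section{Gluon Corrections to the Angular Distribution}

The four helicity channels $e^-_ie^+\to q_k\bar q$ ($i,k=L,R$) add
incoherently. In each of them the Born cross section is \cite{KRSZ}
\begin{equation}
\frac{\dd\sigma_0}{\dd z}=\frac{N_c}{16\pi s}\,z^2|f|^2,\qquad
f=Q+\sum_n\frac{\gamma_n}{\tau_n+z},\qquad \tau_n=\frac{m_n^2}{s}.
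\label{born}
\end{equation}
Here $Q=e^2Q_eQ_q+g^e_ig^q_k\,s/(s-m_Z^2+im_Z\Gamma_Z)$ is the generalized
$\gamma/Z$ charge, with the chiral $Z$ couplings $g^e_i$ and $g^q_k$. The
coefficients $\gamma_n$ are listed in Table~\ref{tab1}. If $\theta$ is the
angle between electron and quark, $z=(1-\cos\theta)/2$ in the $LR$ and $RL$
channels, where only scalars of fermion number $F=0$ contribute. In the $LL$
and $RR$ channels $z=(1+\cos\theta)/2$, and only $F=2$ scalars contribute.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $RR$ & $LL$ & $RL$ & $LR$\\ \hline\hline
$u\bar u$ & $S_0:\ \frac12g_R^2$ & $S_0,S_1:\ \frac12g_L^2$ &
 $S_{1/2}:\ -\frac12g_R^2$ & $S_{1/2}:\ -\frac12g_L^2$\\ \hline
$d\bar d$ & $\tilde S_0:\ \frac12g_R^2$ & $S_1:\ g_L^2$ &
 $S_{1/2}:\ -\frac12g_R^2$ & $\tilde S_{1/2}:\ -\frac12g_L^2$\\ \hline
\end{tabular}
\caption{\it The coefficients $\gamma_n$, for states and couplings as defined
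in Ref.~\cite{KRSZ}.}\label{tab1}
\end{center}
\end{table}

It suffices to treat $F=0$, with momenta
$e^-(p_1)\,e^+(p_2)\to q(k_1)\,\bar q(k_2)\,g(k_3)$. Charge conjugation of
the quark field maps $F=2$ onto this case with $q\leftrightarrow\bar q$.
Since the cross section is symmetric under
$(p_1,k_1)\leftrightarrow(p_2,k_2)$, the same formulae then hold with $z$ as
defined above.

We use Feynman gauge in $4-2\epsilon$ dimensions, pole masses, and
$\overline{\rm MS}$ Yukawa couplings at the scale $\mu$. The following
abbreviations are needed:
\begin{gather}
\kappa=\frac{C_F\alpha_s}{2\pi},\qquad \zb=1-z,\qquad \rho=\frac1\tau,\qquad
r=\frac z\tau,\qquad \zeta=\frac{\zb}{\tau+z},\nonumber\\
l_\mu=\log\frac{\mu^2}{m^2},\qquad
L=\log\frac{m^2}{-s-i0}=\log\tau+i\pi,\nonumber\\
\ell(v)=\log(1+v),\qquad P(v)=-{\rm Li}_2(-v),\qquad H(v)=L\,\ell(v)+P(v),
\nonumber\\
N_2(v)=\tfrac12v^2-v+\ell(v),\qquad N_4(v)=v-2\ell(v)+\frac{v}{1+v}.
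\end{gather}

\medskip\noindent a) \underline{Virtual gluons}

\medskip\noindent
All contributions are quoted relative to the scalar exchange Born amplitude,
with $t=-zs$. The self-energies of the massless quarks vanish. The scalar
self-energy is $\kappa(t+m^2)B_0(t)$ plus a constant, where
\begin{equation}
B_0(t)=\frac1\epsilon+l_\mu+2-\Big(1+\frac1r\Big)\ell(r).
\end{equation}
It is subtracted at $t=m^2$ and divided by $t-m^2$.

In the vertex diagram let $q$ be the momentum of the internal quark. The
three denominators are $d_g=(q-k_1)^2$, $d_q=q^2$ and $d_S=(q-p_1)^2-m^2$.
By the Dirac equation the numerator is the Born spinor product times
$d_q-4p_1\!\cdot\! q=2d_S-d_q+2m^2$. The term $2d_S$ gives a scaleless
integral.

The box diagram is reduced in Appendix~A. Let $T_q$ and $T_S$ be the scalar
triangles, defined there, which arise when a quark line or the scalar line of
the box is contracted. In units of $\kappa$ the contributions are
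\begin{align}
\text{self-energy:}\quad&\frac1\epsilon+l_\mu+2+\Big(\frac1r-1\Big)\ell(r),
\nonumber\\
\text{two vertices:}\quad&-B_0(t)-2m^2T_q,\nonumber\\
\text{Yukawa counterterms:}\quad&-\frac{3}{2\epsilon},\nonumber\\
\text{box:}\quad&sT_S+2m^2T_q+\Omega,\label{parts}
\end{align}
with the finite function
\begin{equation}
\Omega=\Big(1+\frac1{r^2}\Big)H(r)-H(\rho)-\Big(1+\frac1r\Big)L
-\Big(1+\frac1r\Big)^2\ell(r).\label{Omega}
\end{equation}
The triangle $T_q$ cancels in the sum. The remaining singularities are those
of the quark vector form factor, which multiplies $Q$:
\begin{equation}
{\cal F}=\kappa\Big[sT_S-\frac3{2\epsilon}-4-\frac32(L+l_\mu)\Big].
\end{equation}
The sum of the terms (\ref{parts}) is therefore ${\cal F}+\kappa V$, where
\begin{equation}
V(\tau)=\Big(1+\frac1{r^2}\Big)\big[H(r)-\ell(r)\big]-H(\rho)
+\Big(\frac12-\frac1r\Big)L+4+\frac32\,l_\mu .\label{V}
\end{equation}

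\medskip\noindent b) \underline{Gluon radiation}

\medskip\noindent
We set $s=1$ and define
\begin{gather}
y_{ij}=2k_i\!\cdot\! k_j,\qquad x=1-y_{23},\qquad x_2=1-y_{13},\nonumber\\
a=2p_1\!\cdot\! k_1=xz,\qquad b=2p_2\!\cdot\! k_2,\qquad b_+=1-x+a .
\end{gather}
Thus $z$ still specifies the direction of the quark. Emission from the quark,
the antiquark and the scalar adds up to
\begin{align}
A={}&\frac{\bar u(k_1)\slashed\varepsilon(\slashed k_1+\slashed k_3)u(p_1)\,
\bar v(p_2)v(k_2)}{y_{13}(\tau+b)}
-\frac{\bar u(k_1)u(p_1)\,\bar v(p_2)(\slashed k_2+\slashed k_3)
\slashed\varepsilon v(k_2)}{y_{23}(\tau+a)}\nonumber\\
&+\frac{2(p_1-k_1)\!\cdot\!\varepsilon\;\bar u(k_1)u(p_1)\,\bar v(p_2)v(k_2)}
{(\tau+a)(\tau+b)},
\end{align}
up to a common factor. Both scalar propagators are spacelike, so no resonance
occurs at any energy.

We use helicity spinors \cite{XZC} with $2k\!\cdot\! k'=\langle kk'\rangle[k'k]$.
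For $\varepsilon^\mu=\langle k_1|\gamma^\mu|k_3]/(\sqrt2\langle k_1k_3\rangle)$
the first term vanishes. The other two combine, by momentum conservation, into
\begin{gather}
A=-\frac{\sqrt2\,\langle k_1p_1\rangle^2[p_1p_2]}
{\langle k_1k_3\rangle\langle k_2k_3\rangle}\,W,\nonumber\\
W=\frac{\tau+\omega}{(\tau+a)(\tau+b)},\qquad
\omega=\frac{[p_1k_1]\langle k_1k_2\rangle[k_2p_2]}{[p_1p_2]}.
\end{gather}
The opposite gluon helicity follows from $(p_1,k_1)\leftrightarrow(p_2,k_2)$
and complex conjugation. For $\tau\to\infty$ one has $W\to1/\tau$, so the
prefactor is the amplitude for a vector current. In terms of invariants,
\begin{equation}
\Real\omega=\tfrac12(a+xb-b_+y_{13}),\qquad |\omega|^2=ab\,(x-y_{13}).
\label{omega}
\end{equation}
The imaginary part of $\omega$ is odd in the azimuth $\varphi$ of the gluon
about the quark. Terms linear in it drop out, and we may write
\begin{equation}
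\frac{\dd\sigma_R}{\dd z}=\frac{N_c\,\kappa}{16\pi s}\int
\dd y_{13}\,\dd y_{23}\,\frac{\dd\varphi}{2\pi}\,
\frac{a^2+b^2}{y_{13}y_{23}}\,|\hat f|^2,\qquad
\hat f=Q+\sum_n\gamma_nW(\tau_n).\label{real}
\end{equation}

In the soft limit and in both collinear limits, $\hat f\to f(z)$. The
singularities can therefore be removed in the usual way \cite{ERT} by
subtracting $(x^2+x_2^2)\,z^2|f(z)|^2/y_{13}y_{23}$. This is the Born
distribution times the radiation function of the vector current. Its
dimensionally regularized integral combines with $2\,\Real{\cal F}$ into the
well-known factor $\frac32\kappa=\alpha_s/\pi$ \cite{Rratio}. The
four-dimensional remainder consists of two integrable pieces,
\begin{equation}
\frac{b^2-x_2^2z^2}{y_{13}y_{23}}\,|f|^2
+\frac{a^2+b^2}{y_{13}y_{23}}\,\big(|\hat f|^2-|f|^2\big).\label{pieces}
\end{equation}

In the first piece, with $\xi=y_{13}y_{23}/xx_2$, the azimuthal average of
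$b^2$ is
\[
x_2^2\big[z^2(1-\xi)^2+\zb^2\xi^2+4z\zb\,\xi(1-\xi)\big].
\]
The phase space integrals of $x_2^2\xi/y_{13}y_{23}$ and
$x_2^2\xi^2/y_{13}y_{23}$ are $3/4$ and $1/4$. Adding $\frac32z^2$ reproduces
the Standard Model correction \cite{JLZ},
\begin{equation}
w(z)=\tfrac14+\tfrac32\,z\zb .
\end{equation}

The second piece is integrated in the rest frame of $k_2+k_3$, at fixed $x$
and $z$. In this frame $y_{13}/x$ and $b/b_+$ both have the form
$(1-\cos\chi)/2$, where $\chi$ is the angle of $k_2$ to a fixed axis. The two
axes are $-\vec k_1$ and $\vec p_2$, and $y_{13}=0$ corresponds to $b=z$. The
average of $1/y_{13}$ around $\vec p_2$ is then $b_+/(x|b-z|)$. For any
$G_0$ and $G_1$ which depend only on $x$, $z$ and $b$, it follows that
\begin{equation}
\int\dd y_{13}\,\frac{\dd\varphi}{2\pi}\,\frac{G_0+y_{13}G_1}{y_{13}}
=\int_0^{b_+}\dd b\left[\frac{G_0}{|b-z|}+\frac{x}{b_+}\,G_1\right].
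\label{lemma}
\end{equation}
By Eq.~(\ref{omega}), all terms that occur are of this type.

The interference with $Q$ involves $\Real W-1/(\tau+z)=G_0+y_{13}G_1$, with
\begin{equation}
G_0=\frac{z-b}{\tau+b}\left[\frac1{\tau+z}-\frac{x}{2(\tau+a)}\right],\qquad
G_1=-\frac{b_+}{2(\tau+a)(\tau+b)}.
\end{equation}
The bracket in Eq.~(\ref{lemma}) reduces to a single term on each side of
$b=z$. The integral $R(\tau)$ of this contribution to (\ref{pieces}) obeys
\begin{equation}
(\tau+z)R(\tau)=\int_0^1\dd x\left[\frac{\tau}{\tau+a}\int_0^z\dd b
-\frac1{1-x}\int_z^{b_+}\dd b\right]\frac{a^2+b^2}{\tau+b}.\label{Rint}
\end{equation}
With $b_+=z+(1-x)\zb$, the integrations give
\begin{align}
(\tau+z)R(\tau)={}&\frac{2\tau^2}{r}\,\ell(r)N_2(r)-(z^2+\tau^2)P(\zeta)
-\zb\Big(z-\tau+\frac{\zb}4\Big)\nonumber\\
&+z^2\left[\frac{(1+\zeta)(1+3\zeta)}{2\zeta^2}\,\ell(\zeta)
-\frac1{2\zeta}-\frac74\right].\label{R}
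\end{align}

The terms quadratic in the scalar amplitudes follow from the algebraic
identity
\begin{gather}
\Real\big[W(\tau)W^*(\tau')\big]
=\frac{\Real W(\tau)-\Real W(\tau')}{\tau'-\tau}
+\frac{\Real[(\omega-a)(\omega^*-b)]}{\cal D},\nonumber\\
{\cal D}=(\tau+a)(\tau'+a)(\tau+b)(\tau'+b).\label{ident}
\end{gather}
The subtraction term $1/[(\tau+z)(\tau'+z)]$ is the same divided difference of
$1/(\tau+z)$. Hence only the last term of Eq.~(\ref{ident}) is new. Its
numerator is
\[
\tfrac12x(a-b)(b-z)+y_{13}\big[\tfrac12(a+b)b_+-ab\big],
\]
and Eq.~(\ref{lemma}) turns it into the finite integral
\begin{equation}
X(\tau,\tau')=\int_0^1\frac{x\,\dd x}{b_+}\left[\int_0^z\dd b\;b
+\frac{a}{1-x}\int_z^{b_+}\dd b\,(b_+-b)\right]\frac{a^2+b^2}{\cal D}.
\label{X}
\end{equation}

\medskip\noindent c) \underline{The corrected distribution}

\medskip\noindent
Collecting all terms, the cross section in each helicity channel is
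\begin{align}
\frac{\dd\sigma}{\dd z}=\frac{N_c}{16\pi s}\Bigg\{&
\big[z^2+\kappa w(z)\big]|f|^2
+2\kappa z^2\,\Real\Big[f^*\sum_n\frac{\gamma_nV(\tau_n)}{\tau_n+z}\Big]
\nonumber\\
&+2\kappa\,\Real Q\sum_n\gamma_nR(\tau_n)\nonumber\\
&+\kappa\sum_{n,n'}\gamma_n\gamma_{n'}
\Big[\frac{R(\tau_n)-R(\tau_{n'})}{\tau_{n'}-\tau_n}+X(\tau_n,\tau_{n'})\Big]
\Bigg\}.\label{main}
\end{align}
For equal masses the divided difference is $-\partial R/\partial\tau$. The
quark direction is an infrared-safe axis at this order. In higher orders it
would have to be replaced by a flavored jet axis.

\section{The Total Cross Section}

The integration of Eq.~(\ref{main}) is carried out in Appendix~B. For one
scalar, each helicity channel contributes
\begin{equation}
\sigma=\frac{N_c}{128\pi s}\left[\frac83\Big(1+\frac{\alpha_s}{\pi}\Big)|Q|^2
+k_2\,C_2K_2+k_4\,C_4K_4\right].\label{total}
\end{equation}
The coefficients $k_2=-2\gamma\,\Real Q$ and $k_4=\gamma^2$, and the Born
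functions $C_2=-8\tau^2N_2$ and $C_4=8\tau N_4$, are those of
Ref.~\cite{KRSZ}. From here on $\ell$, $P$, $N_2$ and $N_4$ written without
argument are taken at $\rho=s/m^2$. We also define
\begin{equation}
c=1+\rho,\qquad S=S_{1,2}(-\rho)=\frac12\int_0^\rho\frac{\dd v}{v}\,\log^2(1+v).
\end{equation}
The correction factors for the interference term and the squared term are
\begin{equation}
K_2=1+\kappa\Big(\frac{D_2}{N_2}+\frac32\,l_\mu\Big),\qquad
K_4=1+\kappa\Big(\frac{D_4}{N_4}+3\,l_\mu\Big),
\end{equation}
with
\begin{align}
D_2={}&4S-\ell P-\frac23\ell^3-\frac52\ell^2
+\Big(\frac{27}4+3\rho-\frac34\rho^2\Big)\ell-\frac{27}4\rho+\frac{23}8\rho^2,
\label{D2}\\[1mm]
D_4={}&-12S+4\ell P+\frac43\ell^3-6P+\Big(7+\frac2c\Big)\ell^2
-\Big(14+3\rho-\frac7c\Big)\ell+8\rho+\frac{5\rho}c\nonumber\\
&-\Big[2\ell^2-\Big(4+\frac2c\Big)\ell-\rho+\frac{7\rho}c\Big]\log\rho .
\label{D4}
\end{align}
These expressions hold for all $\rho>0$ and for all five scalar species.
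Their properties provide several independent checks.
\\[2mm]
(i) \emph{Contact limit.} For $\rho\ll1$,
\begin{equation}
V=\frac{17}4+\frac32\,l_\mu
+\rho\Big[\frac43L\Big(z-\frac34\Big)-1-\frac29z\Big]+\dots,\label{Vexp}
\end{equation}
\begin{equation}
\frac{D_2}{N_2}=\frac{23}4-\frac56\rho+\dots,\qquad
\frac{D_4}{N_4}=10-\frac53\rho+\dots
\end{equation}
The leading term of $1+\kappa V$ equals the matching factor
$1+\frac{\alpha_s}{4\pi}C_F(3l_\mu+\frac{17}2)$ of the vector operator, which
was found in Ref.~\cite{ACG} by a calculation at zero momentum.
\\[2mm]
(ii) \emph{First power correction.} The logarithm in Eq.~(\ref{Vexp})
multiplies $z-\frac34$. This is the $J=2$ partial wave, since
$\int_0^1\dd z\,z^2(z-\frac34)=0$. The corresponding Born term is rescaled by
$1-\frac43\kappa L$. This agrees with the anomalous dimension of the quark
energy--momentum tensor \cite{AP}.
\\[2mm]
(iii) \emph{Absence of logarithm and phase.} The coefficient of $L$ in
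$\int_0^1\dd z\,z^2V/(\tau+z)$ vanishes identically in $\rho$, as shown in
Appendix~B. Thus $D_2$ is a power series in $s/m^2$ which converges for
$s<m^2$, and Im\,$Q$ does not enter the interference term of
Eq.~(\ref{total}). This is what Watson's theorem \cite{Watson} requires. The
interference selects the $J=1$ wave, in which the $q\bar q$ rescattering phase
is the same for both production mechanisms.
\\[2mm]
(iv) \emph{High energies.} For $\rho\gg1$,
\begin{equation}
K_2\to1+\kappa\Big(\frac{23}4+\frac32\log\frac{\mu^2}s\Big),\qquad
K_4\to1+\kappa\Big(8+3\log\frac{\mu^2}s+\log\rho\Big).
\end{equation}
The mass logarithm in $K_2$ is entirely absorbed in the running coupling. The
one left in $K_4$ is due to the collinear splitting of a beam particle into a
quark and a scalar. Indeed, for $\tau\ll b\ll1$ the squared scalar term in
Eq.~(\ref{real}) reduces to $2p_2\!\cdot\! k_1/b$. This integrates to
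$\frac12\log\rho$, and the other beam contributes the same amount.

\section{Phenomenological Evaluation}

Values of Eqs.~(\ref{D2}) and (\ref{D4}) are shown in Table~\ref{tab2} for
$\mu=m$. The limit $\rho\to0$ applies to TeV masses at FCC-ee. The point
$\rho=1$ is close to the LEP2 benchmark of Ref.~\cite{KRSZ}. Values
$\rho\geq1$ would be reached for TeV masses at a multi-TeV electron or muon
collider.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c||c|c|}
\hline
$s/m^2$ & $D_2/N_2$ & $D_4/N_4$ & $K_2$ & $K_4$\\ \hline\hline
0  & 5.75 & 10   & 1.122 & 1.212\\
1  & 5.03 & 8.55 & 1.107 & 1.182\\
10 & 2.51 & 4.15 & 1.053 & 1.088\\ \hline\hline
Standard Model factor & 1.5 & 1.5 & 1.032 & 1.032\\ \hline
\end{tabular}
\caption{\it QCD corrections to scalar exchange for $\mu=m$. The $K$ factors
refer to the illustrative value $\alpha_s=0.1$.}\label{tab2}
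\end{center}
\end{table}

\noindent Three conclusions can be drawn.
\\[2mm]
(i) For $m\geq\sqrt s$ the Standard Model factor accounts for less than a
third of the correction. If the interference dominates, an upper limit on the
Yukawa coupling $g(m)$ obtained by rescaling must be multiplied by
$[(1+\alpha_s/\pi)/K_2]^{1/2}$. This strengthens it by 3 to 4\,\%.
\\[2mm]
(ii) The contact-limit $K$ factors overestimate the correction at finite mass.
The excess is about 15\,\% of the correction at $s=m^2$, and more than a
factor of two at $s=10\,m^2$.
\\[2mm]
(iii) The shape of the interference term is also modified. For real $Q$ its
relative correction exceeds that of the Standard Model distribution by
$\kappa\,[\Real V+(\tau+z)R/z^2]$. In the contact limit the bracket is the
constant $4.25$. At $s=m^2$ it is $3.00$ for $z=\frac12$ and $3.70$ for $z=1$.

\section{Squarks with $R$-parity Breaking Couplings}

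The superpotential term $\lambda'_{1jk}L_1Q_j\bar D_k$ generates two exchange
mechanisms \cite{KRSZ}. The squark $\tilde u^j_L$ contributes to
$d^k\bar d^k$ production in the $LR$ channel, with
$\gamma=-\frac12|\lambda'_{1jk}|^2$. The squark $\tilde d^k_R$ contributes to
$u^j\bar u^j$ production in the $LL$ channel, with
$\gamma=+\frac12|\lambda'_{1jk}|^2$. For light quarks in the final state,
Eqs.~(\ref{main}) and (\ref{total}) apply to both without change.

Gluons do not mix squark mass eigenstates. Stop mixing is therefore included
by taking two scalars, with the weights $\cos^2\theta_{\tilde t}$ and
$\sin^2\theta_{\tilde t}$ in $\gamma_{1,2}$. Their interference is given at
the end of Appendix~B.

Gluino loops form a separate gauge-invariant and infrared-finite set, which
has not been calculated here. If the gluino is much heavier than $m$ and
$\sqrt s$, they are absorbed in the masses and couplings of the low-energy
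theory, up to power corrections.

\section{Summary}

The results can be stated in three points.
\\[2mm]
(i) The Born cross sections for scalar leptoquark and squark exchange in \ee
annihilation have been extended to ${\cal O}(\alpha_s)$ at arbitrary
$s/m^2$. The angular distribution, Eq.~(\ref{main}), holds for any number of
scalars. It is explicit apart from one finite integral of a rational
function, which enters only at fourth order in the Yukawa couplings.
\\[2mm]
(ii) For a single scalar the total cross section is known in closed form,
Eqs.~(\ref{total})--(\ref{D4}). The known contact limit is recovered. The
interference term is free of $\log(m^2/s)$ to all orders in the large mass
expansion.
\\[2mm]
(iii) For $m\geq\sqrt s$ the interference term rises by about 11 to 12\,\%
and the squared term by about 20\,\%. Existing analyses can include these
effects through the substitutions $C_2\to C_2K_2$ and $C_4\to C_4K_4$.

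\bigskip
\noindent{\Large\bf Appendix A: The Box Diagram}

\medskip\noindent
We work at $s<0$ with $|s|<m^2$, and continue $s\to s+i0$ at the end. Let
$M=m^2-t$ and $u=-s-t$. With gluon momentum $q$, the numerator is
\[
-\,\bar u(k_1)\gamma^\mu(\slashed k_1+\slashed q)u(p_1)\;
\bar v(p_2)(\slashed k_2-\slashed q)\gamma_\mu v(k_2).
\]
Assign Feynman parameters $\beta_0,\dots,\beta_3$ to the gluon, quark,
antiquark and scalar lines. The shift
$q=\tilde q-\beta_1k_1+\beta_2k_2+\beta_3(p_1-k_1)$ leads to the denominator
$(\tilde q^2-\Delta)^4$, with
\begin{equation}
\Delta=-s\beta_1\beta_2+\beta_3\big[M\beta_0+m^2(\beta_1+\beta_2+\beta_3)\big].
\label{Delta}
\end{equation}
A Fierz transformation brings the numerator to the form
\[
2\,\langle k_1|\slashed k_2-\slashed q|p_2]\,
\langle p_1|\slashed k_1+\slashed q|k_2].
\]
After symmetric integration this is the Born spinor product times
$\tilde q^2-2s(\beta_0+\beta_1)(\beta_0+\beta_2)$.

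The use of four-dimensional algebra is legitimate here. The box is
ultraviolet finite, and infrared poles arise only from the monomials $1$,
$\beta_{1,2}$ and $\beta_{1,2}^2$. Their coefficients follow from the Dirac
equation and anticommutation alone, in any dimension.

Denote integrals over the parameter simplex by
\[
I[h]=\Gamma(2+\epsilon)\int h\,\Delta^{-2-\epsilon},\qquad
J=\int\Delta^{-1},\qquad
T_i=\Gamma(1+\epsilon)\int_{\beta_i=0}\Delta^{-1-\epsilon},
\]
with the usual $\overline{\rm MS}$ normalization understood. We write
$T_g=T_0$, $T_q=T_1=T_2$ and $T_S=T_3$. Relative to the Born amplitude, and in
units of $\kappa$, the box is
\begin{equation}
M\,I\big[s(\beta_0+\beta_1)(\beta_0+\beta_2)+\Delta\big]
=M\,I\big[s\beta_0+m^2\beta_3+u\beta_0\beta_3\big].
\end{equation}
On the simplex $\Delta=-s\beta_1\beta_2+\beta_3(m^2-t\beta_0)$, so
$I[\beta_0\beta_3]=\partial J/\partial t$. Integration by parts \cite{BDK}
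gives $I[\partial\Delta/\partial\beta_i]=T_i-J+{\cal O}(\epsilon)$ for the
homogeneous form (\ref{Delta}). Explicitly,
\begin{gather}
MI[\beta_3]=T_g-J,\qquad m^2I[\beta_3]-sI[\beta_1]=T_q-J,\nonumber\\
MI[\beta_0]+2m^2I[\beta_1+\beta_3]=T_S-J .
\end{gather}
Solving these equations yields the last line of Eq.~(\ref{parts}), with
\begin{equation}
\Omega=m^2\Big[1-\frac{2(m^2+s)}M\Big](T_g-J)-(s+2m^2)J
+uM\,\frac{\partial J}{\partial t}.\label{Om2}
\end{equation}

To evaluate $T_g$ and $J$, use the projective form with
$\beta_1+\beta_2+\beta_3=1$ and $0<\beta_0<\infty$, and set
$\eta=\beta_1\beta_2/\beta_3$. Then
$\Delta=\beta_3(m^2-s\eta+M\beta_0)$, and the measure
$\dd\beta_1\dd\beta_2/\beta_3$ integrates to $\log(1+1/\eta)\,\dd\eta$.
Therefore
\begin{gather}
T_g=\int_0^\infty\dd\eta\,\frac{\log(1+1/\eta)}{m^2-s\eta}=\frac{H(\rho)}s,
\nonumber\\
J=\frac1M\int_0^\infty\dd\eta\,\log\Big(1+\frac1\eta\Big)
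\int_0^\infty\frac{\dd\beta_0}{(1+\beta_0)^2(y+\beta_0)},\qquad
y=\frac{m^2-s\eta}M .
\end{gather}
The inner integral is the $y$ derivative of $y\log y/(y-1)$. Integrating by
parts in $\eta$ and using
\[
\frac{y}{y-1}=\frac{m^2}t+\frac{s\eta M}{t(t-s\eta)},
\]
we obtain
\begin{equation}
J=\frac{m^2}t\,T_g+\frac M{tu}\int_0^\infty\dd\eta\,\log y
\left[\frac1{1+\eta}+\frac s{t-s\eta}\right].
\end{equation}
The last integral vanishes at $t=-s$, and its $t$ derivative is
$L/M-\ell(r)/t=-\partial H(r)/\partial t$. It thus equals $H(\rho)-H(r)$.
Inserting $T_g$ and $J$ in Eq.~(\ref{Om2}) gives Eq.~(\ref{Omega}).

\bigskip
\noindent{\Large\bf Appendix B: Angular Integration}

\medskip\noindent
For the virtual terms we need the decompositions
\[
\frac{1+r^2}{1+r}=r-1+\frac2{1+r},\qquad
\frac{1+r^2}{(1+r)^2}=1-\frac2{1+r}+\frac2{(1+r)^2},
\]
and the following integrals over $0<r<\rho$:
\begin{center}
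\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
weight & $\ell(r)$ & $P(r)$\\ \hline\hline
$1$ & $c\ell-\rho$ & $\rho P-c\ell+\rho$\\
$r$ & $\frac12(\rho^2-1)\ell-\frac14\rho^2+\frac12\rho$ &
 $\frac12\rho^2P-\frac14(\rho^2-1)\ell+\frac18\rho^2-\frac14\rho$\\
$(1+r)^{-1}$ & $\frac12\ell^2$ & $\ell P-2S$\\
$(1+r)^{-2}$ & $(\rho-\ell)/c$ & $\rho P/c-\frac12\ell^2$\\ \hline
\end{tabular}
\end{center}
Define $v_2=\int_0^\rho\dd r\,r^2V/(1+r)$ and
$v_4=\int_0^\rho\dd r\,r^2V/(1+r)^2$ at $\mu=m$. The coefficient of $L$ in
$v_2$ is
\[
\Big[\ell^2+\Big(\frac{\rho^2}2-\rho-\frac32\Big)\ell-\frac{\rho^2}4
+\frac32\rho\Big]+\Big(\frac12-\ell\Big)N_2-(\rho-\ell)=0,
\]
which proves the cancellation stated in Section~3. The results are
\begin{align}
v_2={}&\ell P-4S-\ell^2+\Big(\frac{27}4+2\rho-\frac34\rho^2\Big)\ell
-\frac{27}4\rho+\frac{19}8\rho^2,\\
v_4={}&4S+\frac{\rho P}c-\Big(10+2\rho-\frac2c\Big)\ell+6\rho+\frac{2\rho}c
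\nonumber\\
&+L\Big[\ell^2-\Big(2+\frac1c\Big)\ell-\frac\rho2+\frac{7\rho}{2c}\Big].
\end{align}

For the radiative terms, define
\[
\bar R(\tau)=\int_0^1\dd z\left[R(\tau)+\frac{w-\frac32z^2}{\tau+z}\right].
\]
After integration over all orientations, the symmetry
$(p_1,k_1)\leftrightarrow(p_2,k_2)$ exchanges the two subtracted gluon helicity
contributions, $a^2|\hat f|^2-x^2z^2|f|^2$ and $b^2|\hat f|^2-x_2^2z^2|f|^2$.
We may therefore take twice the second one. It consists of the $b^2$ part of
Eq.~(\ref{Rint}) and the term $w-\frac32z^2$:
\begin{equation}
\bar R=2\int_0^1\frac{\dd z}{\tau+z}\left[\frac{\tau^2}r\,\ell(r)N_2(r)
-\tau^2P(\zeta)+\zb(\tau+z)-\frac54z^2\right].
\end{equation}
In units of $\tau^2$, the first term integrates to
$2S-\frac13\ell^3-\frac34\ell^2+\frac12(c\ell-\rho)$. The second gives
$2S-\ell P$, by $\dd z/(\tau+z)=-\dd\zeta/(1+\zeta)$. The last two give
$\frac12\rho^2-\frac54N_2$. Hence $\bar R=\tau^2r_2$, with
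\begin{equation}
r_2=8S-2\ell P-\frac23\ell^3-\frac32\ell^2+\Big(\rho-\frac32\Big)\ell
+\frac32\rho-\frac14\rho^2 .
\end{equation}
Direct integration of the $a^2$ part of Eq.~(\ref{Rint}) leads to the same
result.

Similarly, $\bar X=\int_0^1\dd z\,X$ is twice the $a^2$ part of
Eq.~(\ref{X}). We change variables using $x\,\dd x\,\dd z=\dd a\,\dd b_+$ and
$1-x=b_+-a$. The condition $b<z$ becomes $b_+>1+a-a/b$. The integral over
$\max(a,b)<b_+<1$ then yields $-a^2b\log a$ for $b<a$, and $-a^3\log b$ for
$b>a$. Since $\cal D$ is symmetric in $a$ and $b$,
\begin{equation}
\bar X(\tau,\tau')=-2\int_0^1\dd a\,\log a\int_0^a\dd b\,
\frac{b\,(a^2+b^2)}{\cal D}.\label{Xbar}
\end{equation}
For equal masses $\bar X=\tau x_4$, where
\begin{align}
x_4={}&2\int_0^\rho\dd r\,\log\frac\rho r
\left[\frac{r^2+3}{(1+r)^2}\,\ell(r)-\frac12-\frac3{2(1+r)^2}
+\frac2{(1+r)^3}\right]\nonumber\\
={}&-4S-6P+4\ell^2+(9+2\rho)\ell-5\rho+\frac{2\rho}c .
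\end{align}
Equations (\ref{D2}) and (\ref{D4}) are the sums
\begin{equation}
D_2=\frac32N_2+v_2+r_2,\qquad
D_4=\frac32N_4+2\,\Real v_4+\Big(\rho\frac{\dd}{\dd\rho}-2\Big)r_2+x_4 .
\end{equation}

If several scalars contribute to one helicity channel, each adds its own
$k_2$ and $k_4$ terms to Eq.~(\ref{total}). In addition, each pair contributes
\begin{align}
\frac{N_c\,\gamma\gamma'}{8\pi s}\Bigg\{&\int_0^1
\frac{z^2\,\dd z}{(\tau+z)(\tau'+z)}
\Big[1+\kappa\Big(\frac32+\Real V(\tau)+\Real V(\tau')\Big)\Big]\nonumber\\
&+\kappa\Big[\frac{\bar R(\tau)-\bar R(\tau')}{\tau'-\tau}
+\bar X(\tau,\tau')\Big]\Bigg\}.
\end{align}

\end{document}
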